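\documentclass[12pt]{article}
\usepackage{amsmath}

\title{Topological susceptibility of SU($N$) gauge theories at high
temperature beyond the one-loop instanton gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the leading corrections to the semiclassical topological
susceptibility $\chi$ of hot SU($N$) gauge theories, by matching
instantons to local operators of the dimensionally reduced theory. The
first correction is of relative order $g$, rather than $g^2$, and is
positive. We obtain it together with the term of order $g^2\ln g$. At
large $N$ this determines the exponent in $\chi/T^4\sim e^{-Ns}$ up to
$O(\lambda)$, where $\lambda=g^2N$. The same method gives the leading
weak-coupling behavior of every higher harmonic of the $\theta$
dependence. In particular, the quartic coefficient $b_2$ approaches
$-1/12$ from below, with a deviation proportional to $\chi/(gT^4)$.
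\end{abstract}

The $\theta$ dependence of SU($N$) gauge theories connects the
U(1)$_A$ anomaly with observable physics. At zero temperature and
large $N$, the topological susceptibility $\chi$ of the pure gauge
theory fixes the $\eta'$ mass through the Witten--Veneziano
relation~\cite{WV}. At finite temperature $\chi$ measures how much
topological activity survives in the plasma, and in QCD it determines
the thermal mass of the axion.

Lattice simulations by Del Debbio, Panagopoulos and Vicari~\cite{DPV},
and by Lucini, Teper and Wenger~\cite{LTW}, showed that $\chi$ hardly
changes below the deconfinement temperature $T_c$. Above $T_c$ it
drops, the more rapidly the larger $N$ is. This supports the proposal
of Ref.~\cite{KPT} that the deconfined phase is governed by
instantons, so that $\chi$ vanishes exponentially in $N$. Later
simulations found that the $\theta$ dependence takes the instanton-gas
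form soon above $T_c$~\cite{BDPV}.

The analytic prediction for the size of the suppression still rests on
the one-loop calculation of Gross, Pisarski and Yaffe~\cite{GPY}; see
Ref.~\cite{reviews} for recent reviews. It has been supplemented by the
two-loop renormalization-group logarithms~\cite{MRS}, and evaluated
accurately, also at large $N$, by Boccaletti and Nogradi~\cite{BN}. Its
infrared sensitivity was discussed in Refs.~\cite{Dine,DineXu}. The
next correction has been expected to be of relative order
$g^2$~\cite{Dine,BN}. The work closest to ours is that of B\"odeker and
Nielsen~\cite{BoNi}, who constructed a three-dimensional theory for a
scalar field in the presence of an SU(2) instanton. When the scalar
self-coupling is much larger than $g^2$, they found a correction to
$\chi$ proportional to its square root.

Here we calculate the soft contribution of the gauge field itself,
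which is present in every SU($N$) theory. The results are the terms of
order $g$ and $g^2\ln g$ in $\chi$, Eq.~(\ref{main}), the corresponding
large-$N$ exponent, Eq.~(\ref{largeN}), and the leading departures from
a $\cos\theta$ dependence, Eq.~(\ref{zk}). To our knowledge they have
not been obtained before. The derivation uses the semiclassical
expansion and the usual separation of the scales $T$ and $gT$, so the
results are asymptotic expansions for $T\gg T_c$.

We consider the Euclidean action
$\frac{1}{4g^2}\int F^a_{\mu\nu}F^a_{\mu\nu}-i\theta Q$ in infinite
spatial volume, with $g$ the $\overline{\rm MS}$ coupling at the scale
$\pi T$. We allow for $N_f$ fundamental quarks of masses $m_f\ll T$;
the pure gauge theory is $N_f=0$. Let
\begin{equation}
d_A=N^2-1,\qquad \beta_0=\frac{11N-2N_f}{3},\qquad
\kappa=\frac{2N+N_f}{6}.
\end{equation}
The free-energy density has the Fourier expansion
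\begin{equation}
F(\theta)-F(0)=2\sum_{k\ge1}z_k\,(1-\cos k\theta),
\label{fourier}
\end{equation}
where $z_k$ carries a factor $e^{-8\pi^2k/g^2}$. Thus $\chi=2z_1$ up to
exponentially small relative corrections. At one loop~\cite{GPY,BN},
\begin{align}
\chi_1&=2\int_0^\infty d\rho\,n(\rho),\qquad x\equiv\pi\rho T,
\nonumber\\
n(\rho)&=C\left(\frac{16\pi^2}{g^2}\right)^{2N}e^{-8\pi^2/g^2}\,
\frac{x^{\beta_0}}{\rho^5}\,e^{-2\kappa x^2+c\,h(x^2)}
\prod_f(\rho\, m_f),
\label{oneloop}
\end{align}
with $c=1+(N-N_f)/6$. For $N_f=0$ the constant is
$C=e^{-0.7630-2.8977N}/[(N-1)!(N-2)!]$. The function $h$, called $-12A$
in Ref.~\cite{BN}, is $h(y)=\ln(1+y/3)+o(y^3)$ at small $y$. In the
range of interest it is accurately given by~\cite{BN}
\begin{equation}
h(y)\simeq0.24715\,
\ln(1+1.35639y+0.67502y^2+0.14545y^3+0.00836y^4).
\label{h}
\end{equation}
A bar will denote the normalized average with weight $n(\rho)\,d\rho$.

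The classical solution behind Eq.~(\ref{oneloop}) is the
caloron~\cite{HS}, $A^a_\mu=-\bar\eta^a_{\mu\nu}\partial_\nu\ln\Pi$,
embedded in an SU(2) subgroup with orientation $U$. For $r\gg1/T$ it is
static up to exponentially small terms, and
\begin{equation}
\Pi=1+\frac{\ell}{r},\qquad \ell=\pi\rho^2T=\frac{x^2}{\pi T}.
\end{equation}
Writing $\phi=A_4$, the far field is that of an electric and a magnetic
dipole,
\begin{equation}
\phi^a=-\partial_a\frac{\ell}{r},\qquad
A^a_i=-\epsilon_{aij}\,\partial_j\frac{\ell}{r},\qquad a=1,2,3.
\label{far}
\end{equation}
This field extends to the Debye length, where the loop expansion must
be resummed.

Static fields with momenta of order $gT$ are described by the
three-dimensional action~\cite{DR,BrNi}
\begin{equation}
S_3=\frac{1}{2g_3^2}\int d^3x\,
\left(E_i^aE_i^a+B_i^aB_i^a+m^2\phi^a\phi^a\right),\qquad
g_3^2=g^2T,\quad m^2=\kappa g^2T^2,
\label{S3}
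\end{equation}
where $E_i=D_i\phi$ and $B_i=\frac12\epsilon_{ijk}F_{jk}$. Corrections
to this action and to its parameters affect $\chi/\chi_1$ only at order
$g^3$. Brackets will denote averages with $S_3$, in dimensional
regularization with factorization scale $\Lambda\sim T$.

The relevant calorons have $\rho,\ell\sim1/T$, and are pointlike on the
scale $1/m$. Integrating out the scale $T$ in the sector $Q=1$
therefore gives a local operator,
\begin{equation}
z_1=\langle{\cal O}\rangle,\qquad
{\cal O}=\int d\rho\,n(\rho)\int dU\,e^{W},\qquad
W=\sum_{L\ge0}g^{2L-2}\,W_L .
\label{op}
\end{equation}
Here $dU$ is the normalized Haar measure, and $W_L$ collects the
connected $L$-loop diagrams of the scale $T$. It is a series in $\phi$,
$E$, $B$ and their covariant derivatives at the position of the
caloron, with coefficients that depend on $\rho$, $T$ and $U$ but not
on $g$. The field-independent parts of $W_0$ and $W_1$ are already
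included in $n(\rho)$. We fix the collective coordinates by conditions
localized in the core of the caloron (cf.\ Ref.~\cite{LY}). Another
choice would relabel $\rho$ and $U$ without changing $z_1$.

We need two facts about the classical term $W_0$. The first is that its
linear part must be the source of the field (\ref{far}). Take $U=1$ and
add to $S_3$, at $m=0$, the term
$-[\mu_EE^a_a(0)+\mu_BB^a_a(0)]/g_3^2$. The linearized field equations
are solved by
\[
\phi^a=-\mu_E\,\partial_a\frac{1}{4\pi r},\qquad
A_i^a=\mu_B\,\epsilon_{aij}\partial_j\frac{1}{4\pi r},
\]
so that $\mu_E=-\mu_B=4\pi\ell$. A term linear in $\phi$ without
derivatives would produce a $1/r$ tail, and is absent. Thus $W$
contains
\begin{equation}
X=\frac{4\pi\ell}{g_3^2}\sum_{i=1}^3R^{ia}(U)\,G^a_i,\qquad
G^a_i=E^a_i-B^a_i,
\label{X}
\end{equation}
where $R$ is the adjoint representation. The coefficient equals
$4\pi^2\rho^2/g^2$. Hence $X$ is the dipole coupling of Callan, Dashen
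and Gross~\cite{CDG}, which for static fields holds at any value of
$\rho T$.

The second fact is that $W_0$ has no term $w^{ab}\phi^a\phi^b$. This
matters because such a term would also contribute at order $g$. To
determine it, place the caloron in a constant background $\phi=v$ and
compare the two theories at tree level, where $m=0$. In four dimensions
there is a self-dual solution of unit charge for every $\rho$, $U$ and
$v$, the caloron with nontrivial holonomy~\cite{KvB}. Its action is
$8\pi^2/g^2$, independently of $v$. In three dimensions, a single
insertion of $W_0$ gives $w^{ab}v^av^b+O(v^3)$. Tree diagrams with two
or more insertions are $O(|v|^3)$ by dimensional analysis: $v$ is the
only scale in their momentum integrals, and each inserted operator has
dimension at least two. It follows that $w^{ab}=0$.

\begin{table}[t]
\centering
\caption{The terms of $W$ that are allowed by power counting through
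order $g^2$. Color and space indices are suppressed.}
\label{tab1}
\medskip
\begin{tabular}{clcl}
\hline\hline
$L$ & term & order & role\\
\hline
0 & $\phi$ & $g^{-1/2}$ & absent, by Eq.~(\ref{far})\\
0 & $E,\ B$ & $g^{1/2}$ & gives $X$\\
0 & $\phi\phi$ & $g$ & absent, since $w^{ab}=0$\\
0 & $DE,\ DB$ & $g^{3/2}$ & does not contribute at order $g^2$\\
1 & $\phi$ & $g^{3/2}$ & does not contribute at order $g^2$\\
0 & $\phi E,\ \phi B$ & $g^{2}$ & vanishing average\\
2 & $1$ & $g^{2}$ & contains no $\ln g$\\
\hline\hline
\end{tabular}
\end{table}

Before evaluating $z_1$, we check that no other part of $W$ can
compete. In units of $T$, the soft fluctuations have size
$\phi\sim(g_3^2m)^{1/2}\sim g^{3/2}$ and $E,B\sim g^{5/2}$, and each
further derivative costs a factor $g$. A monomial of dimension $\Delta$
with $j$ factors in $W_L$ is then of order $g^{\Delta+j/2+2L-2}$.
Table~\ref{tab1} lists all cases in which this exponent is at most two.

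Now expand $\ln\langle e^W\rangle$ in cumulants. The averages of $X$
and of the two entries of order $g^{3/2}$ vanish by color symmetry.
Those of $\phi E$ and $\phi B$ vanish by rotational symmetry. The
correlations of $X$ with the entries of order $g^{3/2}$ are needed only
in the Gaussian approximation, where they are integrals of odd
functions of the momentum and vanish. Finally, the $j$th cumulant of
$X$ requires at least $j-2$ cubic interactions or their equivalent, and
is of order $g^{j-1}$. Therefore
\begin{equation}
\ln\langle e^W\rangle=\tfrac12\langle X^2\rangle
+\tfrac16\langle X^3\rangle+g^2w_2(x)+o(g^2).
\label{cumulants}
\end{equation}
The function $w_2$ is the field-independent part of $W_2$. It involves
only the scales $\rho$, $T$ and $\Lambda$, and so contains no $\ln g$.

The orientation average $\int dU\,R^{ia}R^{jb}=\delta^{ij}\delta^{ab}/d_A$
gives
\begin{equation}
\tfrac12\langle X^2\rangle=\frac{8\pi^2\ell^2}{d_A\,g_3^4}\,
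\langle G^a_iG^a_i\rangle
=\frac{8\pi^2\ell^2}{d_A\,g_3^4}\,\langle E^a_iE^a_i+B^a_iB^a_i\rangle ,
\label{X2}
\end{equation}
because $E^a_iB^a_i$ is a total derivative. This has the form of the
gluon-condensate correction of Shifman, Vainshtein and
Zakharov~\cite{SVZ}, and here the condensate is calculable. Let $f$ be
the vacuum energy density of the theory (\ref{S3}). Differentiating it
with respect to $1/g_3^2$ at fixed $m^2/g_3^2$, we find
\begin{equation}
\langle E^a_iE^a_i+B^a_iB^a_i\rangle=-2g_3^2
\left(g_3^2\frac{\partial}{\partial g_3^2}
+m^2\frac{\partial}{\partial m^2}\right)f .
\label{cond}
\end{equation}
After minimal subtraction, the known two-loop result is~\cite{BrNi}
\begin{equation}
f=-\frac{d_A\,m^3}{12\pi}+\frac{d_AN g_3^2m^2}{16\pi^2}
\left(\ln\frac{\Lambda}{2m}+\frac34\right)+O(g_3^4m).
\label{f}
\end{equation}
The operator in parentheses in Eq.~(\ref{cond}) multiplies the first
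term by $3/2$ and the coefficient of the logarithm by $2$. Hence
\begin{equation}
\tfrac12\langle X^2\rangle=\frac{2\pi\ell^2m^3}{g_3^2}
-2N\ell^2m^2\ln\frac{\Lambda}{m}+O(g^2).
\label{X2res}
\end{equation}

The third cumulant is of order $g^2$, and we must check whether it
contains a logarithm. Since the symmetric tensor $d^{abc}$ vanishes on
the SU(2) subalgebra, the orientation average gives
\begin{equation}
\langle X^3\rangle=\left(\frac{4\pi\ell}{g_3^2}\right)^3
\frac{\langle\epsilon_{ijk}f^{abc}G^a_iG^b_jG^c_k\rangle}{Nd_A}.
\end{equation}
Terms odd in $E$ vanish by the symmetry $\phi\to-\phi$. The $BBB$ term
is a scaleless integral at leading order. What remains of the bracket
is $-3\langle f^{abc}E^a_iE^b_jF^c_{ij}\rangle$. We integrate by parts
and use the field equation $(D_iF_{ij})^c=J^c_j$, with
$J_j^c=f^{abc}\phi^aE^b_j$, to obtain
\begin{equation}
\langle f^{abc}E^a_iE^b_jF^c_{ij}\rangle
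=-\tfrac12\langle f^{abc}\phi^a([D_i,D_j]\phi)^bF^c_{ij}\rangle
-\langle J^c_jJ^c_j\rangle .
\end{equation}
At leading order both terms factorize into one-loop integrals. The
first contains the scaleless factor $\langle FF\rangle$ and vanishes.
For each color, $\langle\phi^2\rangle=-g_3^2m/4\pi$ and
$\langle(\partial_j\phi)^2\rangle=g_3^2m^3/4\pi$, so the second term
equals $Nd_A\,g_3^4m^4/16\pi^2$. This is finite, and
$\langle X^3\rangle$ has no logarithm.

Inserting $\ell=x^2/\pi T$ and $m=\sqrt\kappa\,gT$, we arrive at
\begin{equation}
\ln\langle e^W\rangle=x^4\left[\frac{2\kappa^{3/2}}{\pi}\,g
-\frac{2N\kappa}{\pi^2}\,g^2\ln\frac1g\right]+O(g^2).
\label{weight}
\end{equation}
This is an expansion at fixed $x$. It ceases to apply when
$m\ell\sim1$, that is for $x^2\sim1/g$. The screening energy of such
large calorons is of order $m/g_3^2\sim1/g$, so they lie beyond all
orders of the expansion. Expanding the exponential and integrating over
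$\rho$, we obtain
\begin{equation}
\chi=\chi_1\left\{1+\overline{x^4}\left[\frac{2\kappa^{3/2}}{\pi}\,g
-\frac{2N\kappa}{\pi^2}\,g^2\ln\frac1g\right]+O(g^2)\right\}.
\label{main}
\end{equation}
The nonperturbative magnetic scale does not affect these terms. It
first enters $f$ at order $g_3^6$~\cite{Linde}, and hence, through
Eqs.~(\ref{X2}) and (\ref{cond}), it enters $\chi/\chi_1$ at order
$g^4$.

The result can be checked in two ways. First, the term of order $g$
follows from a convergent integral, with no regulator. On the static
caloron field $\phi_0^a=-\partial_a\ln(1+\ell/r)$, the mass term of
Eq.~(\ref{S3}) has the value $2\pi\ell m^2/g_3^2=2\kappa x^2$. This is
the Gaussian factor of Eq.~(\ref{oneloop}), which thus treats screening
to first order in $m^2$. Now let the far field relax to
$\phi_0+\delta\phi$, by minimizing
$p^2|\delta\phi|^2+m^2|\phi_0+\delta\phi|^2$ for each momentum. Since
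$|\phi_0(p)|^2=(4\pi\ell)^2/p^2$ at small $p$, the action changes by
\begin{equation}
-\frac{(4\pi\ell)^2}{2g_3^2}\int\frac{d^3p}{(2\pi)^3}\,
\frac{m^4}{p^2(p^2+m^2)}=-\frac{2\pi\ell^2m^3}{g_3^2},
\label{chain}
\end{equation}
in agreement with Eq.~(\ref{X2res}). This explains the sign: relaxation
lowers the cost of the caloron. It also explains the odd power of $g$.
Expanding the integrand in $m^2$ gives a two-loop term proportional to
$g^2\int d^3p/p^4$, which diverges linearly in the infrared.

Second, the normalization can be tested against the one-loop
determinant. Both $g_3^2$ and $m^2$ are proportional to $g^2$, so
Eqs.~(\ref{X2}) and (\ref{cond}) can be written as
\begin{equation}
\tfrac12\langle X^2\rangle=\frac{16\,x^4}{d_A\,T^4}\,
\frac{\partial P}{\partial g^2},
\label{pressure}
\end{equation}
where $P=-Tf$ is the pressure of the soft modes. For $x\ll1$ all
thermal gluons are soft on the scale of the instanton. In the pure
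gauge theory Eq.~(\ref{pressure}) should then apply also to the
two-loop term $-d_ANg^2T^4/144$ of the full pressure, and it predicts a
correction $-Nx^4/9$ to the instanton weight. To compare with
Eq.~(\ref{oneloop}), note that in its core the caloron is an ordinary
instanton of size $\rho'=\rho/\sqrt{1+x^2/3}$~\cite{GPY}. If $n_0$ is
the zero-temperature distribution, changing variables gives, at small
$x$,
\begin{equation}
\ln\frac{n(\rho)\,d\rho}{n_0(\rho')\,d\rho'}
\simeq-\frac{2N}{3}x^2+\left(\frac{\beta_0-2}{2}+1+\frac N6\right)
\ln\left(1+\frac{x^2}{3}\right)=-\frac{N}{9}\,x^4+O(x^6).
\end{equation}
The $x^2$ terms cancel, and the $x^4$ term has the predicted
coefficient.

We now set $N_f=0$ and take $N$ large at fixed $\lambda=g^2N$. The
caloron occupies a $2\times2$ block of the color matrices. In any
connected diagram that depends on it, at least one index loop is
confined to that block. Each order of $\ln\langle e^W\rangle$ is
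therefore $O(N)$, as is explicit in Eq.~(\ref{weight}). The size
integral is dominated by the maximum of
\[
u(x)=\tfrac{11}{3}\ln x-\tfrac23x^2+\tfrac16h(x^2),
\]
which lies at $x_0=1.6935$~\cite{BN}, where $u(x_0)=0.1296$. The new
terms move the maximum by $O(\sqrt\lambda)$, which changes the exponent
only at $O(N\lambda)$. Using Stirling's formula for $C$, we find
$\chi/T^4=\exp[-Ns+O(\ln N)]$ with
\begin{align}
s&=\frac{8\pi^2}{\lambda}-2\ln\frac{16\pi^2}{\lambda}+0.768
-\frac{2x_0^4}{3\sqrt3\,\pi}\sqrt\lambda
+\frac{x_0^4}{3\pi^2}\,\lambda\ln\frac1\lambda+O(\lambda).
\label{largeN}
\end{align}
The first three terms are the one-loop result. The exponential
suppression indicated by Ref.~\cite{DPV} thus persists at this order,
but with a smaller exponent. The one-loop formula underestimates $\chi$
by a factor which itself grows exponentially with $N$.

\begin{table}[t]
\centering
\caption{Coefficients of
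$\ln(\chi/\chi_1)=N[a\sqrt\lambda-a'\lambda\ln(1/\lambda)+O(\lambda)]$
in the pure gauge theory, with $a=2\overline{x^4}/(3\sqrt3\,\pi)$ and
$a'=\overline{x^4}/(3\pi^2)$. The entries at finite $N$ use the
approximation (\ref{moment}).}
\label{tab2}
\medskip
\begin{tabular}{clll}
\hline\hline
$N$ & $\overline{x^4}$ & $a$ & $a'$\\
\hline
3 & 5.2 & 0.63 & 0.17\\
4 & 5.9 & 0.73 & 0.20\\
6 & 6.7 & 0.82 & 0.23\\
$\infty$ & 8.225 & 1.008 & 0.278\\
\hline\hline
\end{tabular}
\end{table}

At finite $N$ the moment $\overline{x^4}$ is easily estimated. The
slope of $h$ varies slowly where the integrand is concentrated, with
$h'(2)=0.195$ and $h'(3)=0.161$. Replacing it by $0.17$ turns the
distribution of $x^2$ into a gamma distribution, so that
\begin{equation}
\overline{x^4}\simeq\frac{\sigma(\sigma+1)}{(2\kappa-0.17\,c)^2},
\qquad \sigma=\frac{\beta_0-4}{2}.
\label{moment}
\end{equation}
For $N\ge3$, changing the slope by $0.02$ changes this value by less
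than $4\%$. The resulting coefficients are given in Table~\ref{tab2}.
For SU(3),
\begin{equation}
\chi\simeq\chi_1\left[1+3.3\,g-3.2\,g^2\ln(1/g)+O(g^2)\right].
\end{equation}

The correction is large, and it cannot be detected by varying the
renormalization scale in $\chi_1$, which probes only terms of order
$g^2$. For SU(3) at $T=4.1\,T_c$, Ref.~\cite{BN} compares the lattice
value $\ln(\chi/T_c^4)=-12.47(21)$ of Ref.~\cite{JMR} with the
semiclassical value $-13.80(10)(40)$. The lattice result is higher by a
factor of about four. Our correction has the same sign and, with
$g\approx1.4$, a comparable size. This is not a quantitative test,
since $m\ell\approx1$ at that temperature and the truncated series is
not reliable there.

The operator (\ref{op}) also determines the higher harmonics in
Eq.~(\ref{fourier}), and with them the coefficient $b_2$ defined by
$F(\theta)-F(0)=\frac12\chi\theta^2(1+b_2\theta^2+\dots)$. These were
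parametrized by a virial expansion in Ref.~\cite{BDPV}, and estimated
in the limit of small instantons in Ref.~\cite{Rennecke}. We show that
at fixed $N$ and small $g$ they are dominated by calorons a Debye
length apart. We again allow any $N_f$.

Well-separated calorons contribute to $z_k$ through the cluster
integral
\begin{equation}
z_k=\frac{T^{1-k}}{k!}\int d^3x_2\cdots d^3x_k\,
\langle{\cal O}(x_1)\cdots{\cal O}(x_k)\rangle_{\rm conn}.
\label{cluster}
\end{equation}
The average over $U$ removes all terms of ${\cal O}$ that are linear in
the fields. By Table~\ref{tab1}, its leading field-dependent part then
comes from $X^2/2$, and is
\begin{equation}
\frac{\alpha T}{2g_3^2}\,G^a_iG^a_i,\qquad
\alpha=\frac{8\,\overline{x^4}}{d_A\,g^2}\,\frac{\chi_1}{T^4}.
\label{alpha}
\end{equation}
The leading connected diagrams are rings of $k$ such vertices. Adding
the electric and magnetic parts, the propagator in momentum space is
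\begin{equation}
\langle G^a_iG^b_j\rangle=g_3^2\,\delta^{ab}
\left[\frac{p_ip_j}{p^2+m^2}+\delta_{ij}-\frac{p_ip_j}{p^2}\right]
=g_3^2\,\delta^{ab}\left[\delta_{ij}
-\frac{p_ip_j}{p^2}\,\frac{m^2}{p^2+m^2}\right].
\label{GG}
\end{equation}
The term $\delta_{ij}$ is a contact term, and does not act between
separated calorons. At $m=0$ it is all that is left, because the
electric and magnetic dipole forces cancel. Screening spoils the
cancellation, and leaves an interaction that behaves as $m^2/r$ for
$r\ll1/m$. The ring integrals built from it converge at short distance.
Each vertex supplies a factor $g$ and each integration a volume
$m^{-3}$, so the rings are of order $g^{3-2k}\chi_1^k$ in units of $T$.

Equation~(\ref{cluster}) does not describe calorons that come within
$1/T$ of each other, but this region is subleading. Self-dual
multi-caloron solutions have action exactly
$8\pi^2k/g^2$~\cite{Nahm}. There is thus no interaction energy of order
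$1/g^2$, and overlapping configurations have a relative weight of order
one. Merging two calorons of a ring loses a volume factor $g^{-3}$ and
saves at most two vertex factors $g$, so it costs at least one power of
$g$. Soft interactions and the remaining terms of ${\cal O}$ also cost
at least one power of $g$, up to logarithms.

The ring has symmetry factor $1/2k$, and the tensor $p_ip_j/p^2$ is a
projector of rank one. For every $k\ge2$ we therefore obtain, at
leading order in $g$,
\begin{equation}
z_k=\frac{d_AT}{2k}\int\frac{d^3p}{(2\pi)^3}
\left(\frac{-\alpha\, m^2}{p^2+m^2}\right)^k
=\frac{d_AT\,m^3}{12\pi}\binom{3/2}{k}\,\alpha^k .
\label{zk}
\end{equation}
At $k=1$ the last expression reproduces the term of order $g$ in
Eq.~(\ref{main}). All these terms thus follow from the plasmon pressure
$d_ATm^3/12\pi$ by the replacement $m^2\to m^2(1+\alpha e^{\pm i\theta})$,
with the two signs corresponding to calorons and anticalorons. From
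Eq.~(\ref{fourier}), $b_2=-1/12-z_2/z_1$ to first order in $z_2$, so
that asymptotically
\begin{equation}
b_2+\frac1{12}\simeq
-\frac{4\kappa^{3/2}\,\bigl(\overline{x^4}\bigr)^2}{\pi\,d_A}\,
\frac{\chi}{g\,T^4}.
\label{b2}
\end{equation}
The coefficient is about $4.3$ in the SU(3) gauge theory. The deviation
is enhanced by $1/g$ over an estimate based on overlapping instantons,
and it is negative. Ref.~\cite{BDPV} observed the same sign, finding
$-12b_2=1.27(7)$ and $1.15(7)$ for $N=3$ at $T/T_c=1.045$ and $1.095$.
Those temperatures are too low to test the coefficient.

To summarize, the screening of the dipole field of the caloron produces
corrections to the instanton gas that are nonanalytic in $g^2$. We have
determined the two leading ones in $\chi$, for any $N$ and in the
large-$N$ exponent, and the leading term of every higher harmonic in
$\theta$. The term of order $g^2$ without a logarithm requires a
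two-loop calculation in the caloron background, and remains unknown.
Since the coefficients are large, a precise comparison with present
lattice data will probably also need a resummation in $m\ell$. For the
same reason, our results do not settle whether the exponential
suppression in $N$ extends all the way down to $T_c$, where the evidence
remains numerical.

\end{document}
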